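\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Near Triple Arrays with Three Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Gordeev, Markstr\"om and \"Ohman proved that $3 \times c$ \textit{near triple arrays} on $v$ symbols exist for all $v \geq c \geq 6$, by an induction whose base cases were found by computer.
We give a short direct proof of this theorem, with no induction, no computer search and no sporadic examples.
For $v \leq 3c$, each array is obtained from one of two explicit Latin rectangles by discarding columns and changing at most twelve cells.
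\end{abstract}

\section{Introduction}\label{sec:intro}

\emph{Triple arrays} go back to the work of Agrawal~\cite{agrawal} on experiments with two blocking factors; see~\cite{mpwy} for their combinatorial theory.
In a triple array no symbol is repeated in a row or a column, all symbols occur equally often, and the number of common symbols is constant over each of the following three kinds of pairs: a row and a column, two rows, and two columns.

Few parameter sets can meet these demands.
J\"ager, Markstr\"om, Shcherbak and \"Ohman~\cite{jmso} studied Latin rectangles whose column intersection sizes may vary by one.
Gordeev, Markstr\"om and \"Ohman~\cite{gmo} then gave the same freedom to all the quantities above, and called the resulting designs \emph{near triple arrays}.
Their main existence theorem~\cite[Theorem~5.10]{gmo} states that a $3 \times c$ near triple array on $v$ symbols exists whenever $v \geq c \geq 6$.
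Its proof is an induction on $c$ by concatenation of arrays, and the base of the induction, the $160$ parameter sets with $6 \leq c \leq 13$ and $c \leq v \leq 3c$, is taken from a computer search.
Direct constructions are also given there for $v \geq 3c/2$.
More recently, Chen, Yue and Zhang~\cite{cyz} settled the existence problem for four rows, quoting the result for three rows from~\cite{gmo}.

In the present paper we prove the theorem for three rows in full, by hand and without using any earlier result.
Our approach is to fix the number of symbols and let the number of columns vary.
For $v = 3m \geq 9$, we write down one $3 \times v$ Latin rectangle whose first $c$ columns form a near triple array for \emph{every} $c$ from $m$ to $3m$.
For other values of $v$, only one or two symbols have to be inserted.
The cases $v \leq c + 2$ are handled by a cyclic rectangle.

Several of the ingredients are known.
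The first two of the three blocks of our rectangle form, up to relabelling, the array of~\cite[Lemma~5.12]{gmo}, and our Lemma~\ref{lm:middle} is the second part of that lemma.
Replacing a repeated symbol with a new one is the operation of~\cite[Lemma~5.2]{gmo}.
Chen, Yue and Zhang~\cite[Section~2.2]{cyz} insert one or two symbols into a similar array with four rows, and for $v \geq 7$ our Lemma~\ref{lm:cyclic} is a special case of their construction from modular Golomb rulers~\cite[Section~2.1]{cyz}.
The insertion in Lemma~\ref{lm:long} is modelled on the \emph{prolongation} of a Latin square along a transversal, which goes back to Bruck~\cite{bruck}; see~\cite{shcherbacov} for a survey.
What we add is the truncation of a single rectangle, combined with prolongation.
This covers the range $c + 3 \leq v < 3c/2$, for which the proof in~\cite{gmo} depends on the search.

\subsection{Overview}
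Section~\ref{sec:defs} contains the definitions and a simple criterion for arrays with three rows.
In Section~\ref{sec:exist}, we give the constructions and deduce the theorem.
Section~\ref{sec:concl} comments on fewer columns and on more rows.

\section{Definitions and basic properties}\label{sec:defs}

An array with entries from a set of $v$ symbols is \textit{binary} if the entries within each row, and within each column, are distinct.
A binary $r \times v$ array on $v$ symbols is a \textit{Latin rectangle}.
We call a collection of integers \textit{almost constant} if any two of its members differ by at most one.

\begin{definition}\label{def:NTA}
An $(r \times c, v)$-near triple array is a binary $r \times c$ array on $v$ symbols for which each of the following four collections is almost constant:
\begin{enumerate}
\item[(E)] the numbers of occurrences of the $v$ symbols,
\item[(RC)] the numbers of symbols shared by a row and a column,
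\item[(RR)] the numbers of symbols shared by two distinct rows,
\item[(CC)] the numbers of symbols shared by two distinct columns.
\end{enumerate}
\end{definition}

In~\cite{gmo}, each of these numbers is required to be the floor or the ceiling of the average of its collection.
This is the same condition: if all members of a collection lie in $\{t, t+1\}$, then either they all equal the average, or the average lies strictly between $t$ and $t+1$.

Note that a row and a column always share the symbol in their common cell.
When no symbol occurs fewer than two times, the following lemma saves us from checking (RR).

\begin{lemma}\label{lm:criterion}
Let $T$ be a binary $3 \times c$ array on $v$ symbols satisfying (CC).
If every symbol occurs at least twice, and every row contains at least two symbols of every column, then $T$ is a near triple array.
\end{lemma}
\begin{proof}
The numbers in (E) and (RC) are all $2$ or $3$.
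Each row misses $v - c$ symbols, and no symbol is missed by two rows, so any two rows share exactly $v - 2(v - c)$ symbols.
\end{proof}

\section{Constructions}\label{sec:exist}

\subsection{Constructions from a cyclic rectangle}

\begin{lemma}\label{lm:cyclic}
There exists a $(3 \times c, v)$-near triple array whenever $c \geq 6$ and $c \leq v \leq c + 2$.
\end{lemma}
\begin{proof}
Take the Latin rectangle on $\Z_v$ whose column $j \in \Z_v$ has the entries $j, j+1, j+3$ from top to bottom.
For nonzero $d \in \Z_v$, let $N(d)$ be the number of terms of the list $\pm 1, \pm 2, \pm 3$ that are congruent to $d$ modulo $v$.
Then columns $j$ and $j + d$ share $N(d)$ symbols, and symbols $j$ and $j + d$ lie together in $N(d)$ columns.
We have $N(d) \in \{1, 2\}$ if $v = 6$ and $N(d) \in \{0, 1\}$ if $v \geq 7$, so any set of columns satisfies (CC).

If $v = c$ we keep all columns, and if $v = c + 1$ we delete one.
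In both cases Lemma~\ref{lm:criterion} applies at once.
If $v = c + 2$, we delete columns $0$ and $4$.
Here $v \geq 8$, so $N(4) = 0$.
Thus the deleted columns are disjoint, and every symbol still occurs at least twice.
The two symbols missing from a row differ by $4$, so no column contains both, and Lemma~\ref{lm:criterion} applies again.
\end{proof}

\subsection{Constructions from a rectangle with three blocks}

Throughout this subsection, $m \geq 3$ and $s \in \{0, 1, 2\}$.
Take $3m$ symbols $x_j, y_j, z_j$, where $j \in \Z_m$, and call the letter $x$, $y$ or $z$ the \textit{type} of the symbol.
Define columns
\[
P_j := \begin{pmatrix} x_j \\ y_j \\ z_j \end{pmatrix}, \qquad
Q_j := \begin{pmatrix} y_{j+1} \\ z_{j+2} \\ x_j \end{pmatrix}, \qquad
R_j := \begin{pmatrix} z_{j+1} \\ x_j \\ y_{j+2} \end{pmatrix}.
\]
These form three \textit{blocks} $P$, $Q$ and $R$ of $m$ columns each.
Let $L$ be the array with columns
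\[
P_0, \dots, P_{m-1},\ Q_0, \dots, Q_{m-1},\ R_0, \dots, R_{m-1},
\]
and let $L_c$ consist of its first $c$ columns.
Figure~\ref{fig:ex} shows $L$ for $m = 3$, together with the three constructions below.

\begin{lemma}\label{lm:base}
The array $L$ has the following properties.
\begin{enumerate}[(a)]
\item\label{b:latin} Each row and each block contains every symbol exactly once, and each column contains one symbol of each type.
\item\label{b:types} In $L_{2m}$, the symbols of types $x$, $y$ and $z$ occur precisely in rows $\{1,3\}$, $\{1,2\}$ and $\{2,3\}$, respectively.
\item\label{b:linear} Two distinct columns share at most one symbol.
\end{enumerate}
\end{lemma}
\begin{proof}
Claims \ref{b:latin} and \ref{b:types} are read off from the definition.
If a column contains $x_i$, $y_j$ and $z_k$, then $(j - i,\ k - i,\ k - j)$ equals
\[
(0, 0, 0) \text{ in } P, \qquad (1, 2, 1) \text{ in } Q, \qquad (2, 1, -1) \text{ in } R.
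\]
In each coordinate the three values are three consecutive integers, so they are distinct modulo $m$.
Any two symbols of a column therefore determine its block, and hence the column.
\end{proof}

We now insert $s$ \textit{new} symbols, taken from $\infty_1, \infty_2$, into $L_c$.
The symbols of $L$ will be called \textit{old}, and only they have a type.

\begin{lemma}\label{lm:short}
There exists a $(3 \times c, 3m + s)$-near triple array whenever $m + s/3 \leq c \leq 2m$.
\end{lemma}
\begin{proof}
The array $L_c$ consists of $P$ and $c - m$ columns of $Q$.
By Lemma~\ref{lm:base}~\ref{b:latin} and~\ref{b:types}, every symbol occurs once or twice, and a row contains at most two symbols of any column.
Each column of $Q$ that is present contributes one common symbol to each pair of rows, so any two rows share $c - m$ symbols.

If $s > 0$, then $c > m$, so $Q_0$ is present, and we replace $s$ of its entries with $s$ distinct new symbols.
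All old symbols still occur in $P$, so (E) holds.
The replacement makes no intersection larger.
Thus a row and a column share $1$ or $2$ symbols, and two columns share $0$ or $1$ by Lemma~\ref{lm:base}~\ref{b:linear}.
The replaced entries have different types, so any two rows share $c - m$ or $c - m - 1$ symbols.
\end{proof}

\begin{lemma}\label{lm:long}
There exists a $(3 \times c, 3m + s)$-near triple array whenever $2m + s \leq c \leq 3m$.
\end{lemma}
\begin{proof}
Start from $L_c$, which contains $P$, $Q$ and at least $s$ columns of $R$.
Suppose $s \geq 1$.
Within $P$, the three symbols of $R_0$ occur in different rows, since their types differ, and in different columns, by Lemma~\ref{lm:base}~\ref{b:linear}.
Erase the entries of $R_0$, move these three occurrences along their rows into $R_0$, and write $\infty_1$ in the three vacated cells of $P$.
If $s = 2$, do the same with $R_1$, $Q$ and $\infty_2$ in place of $R_0$, $P$ and $\infty_1$.
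The resulting array $T$ is binary.

Each row of $T$ contains every new symbol, and it retains every symbol that it has in $L_{2m}$.
By Lemma~\ref{lm:base}~\ref{b:types}, every symbol thus occurs at least twice, and the symbols missing from a given row are old symbols of a single type.
No column has gained an old symbol, so a column contains at most one symbol of that type.
Hence every row contains at least two symbols of every column.

For the same reason, two columns share at most one old symbol.
Two columns that share a new symbol lie in the same block, so they share no old symbol, and that block contains only one new symbol.
Any two columns therefore share at most one symbol, and Lemma~\ref{lm:criterion} applies.
\end{proof}

For each $m$, a single parameter set falls between the last two lemmas.

\begin{lemma}\label{lm:middle}
There exists a $(3 \times (2m + 1), 3m + 2)$-near triple array.
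\end{lemma}
\begin{proof}
In $L_{2m}$, replace the entry $x_0$ of $P_0$ with $\infty_1$, and append a column with the entries $x_0, \infty_2, \infty_1$ from top to bottom.
The result is binary, $\infty_2$ occurs once, and all other symbols occur twice.
The old symbols keep their rows, and $\infty_1$ lies in rows $1$ and $3$, just as $x_0$ does.
By Lemma~\ref{lm:base}~\ref{b:types}, these two rows share $m + 1$ symbols and the other pairs of rows share $m$.
Likewise, a row and a column share two symbols, except that row $2$ and the last column share only $\infty_2$.
The last column meets $P_0$ in $\infty_1$, meets $Q_0$ in $x_0$, and meets no other column, so (CC) follows from Lemma~\ref{lm:base}~\ref{b:linear}.
\end{proof}

\begin{figure}[!ht]
\begin{center}
\setlength{\arraycolsep}{3.5pt}
\begin{tabular}{c c}
$\begin{array}{|ccc|ccc|ccc|}
\hline
x_0 & x_1 & x_2 & y_1 & y_2 & y_0 & z_1 & z_2 & z_0\\
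y_0 & y_1 & y_2 & z_2 & z_0 & z_1 & x_0 & x_1 & x_2\\
z_0 & z_1 & z_2 & x_0 & x_1 & x_2 & y_2 & y_0 & y_1\\
\hline
\end{array}$
&
$\begin{array}{|ccc|ccc|}
\hline
x_0 & x_1 & x_2 & \infty_1 & y_2 & y_0\\
y_0 & y_1 & y_2 & \infty_2 & z_0 & z_1\\
z_0 & z_1 & z_2 & x_0 & x_1 & x_2\\
\hline
\end{array}$\\[0.6cm]
(a) & (b)\\[0.3cm]
$\begin{array}{|ccc|ccc|cc|}
\hline
\infty_1 & x_1 & x_2 & y_1 & y_2 & \infty_2 & x_0 & y_0\\
y_0 & y_1 & \infty_1 & \infty_2 & z_0 & z_1 & y_2 & z_2\\
z_0 & \infty_1 & z_2 & x_0 & \infty_2 & x_2 & z_1 & x_1\\
\hline
\end{array}$
&
$\begin{array}{|ccc|ccc|c|}
\hline
\infty_1 & x_1 & x_2 & y_1 & y_2 & y_0 & x_0\\
y_0 & y_1 & y_2 & z_2 & z_0 & z_1 & \infty_2\\
z_0 & z_1 & z_2 & x_0 & x_1 & x_2 & \infty_1\\
\hline
\end{array}$\\[0.6cm]
(c) & (d)
\end{tabular}
\end{center}
\caption{(a) The rectangle $L$ for $m = 3$, and the near triple arrays on $11$ symbols given by (b) Lemma~\ref{lm:short} with $c = 6$, (c) Lemma~\ref{lm:long} with $c = 8$ and (d) Lemma~\ref{lm:middle}.}
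\label{fig:ex}
\end{figure}

\subsection{Existence for any number of symbols}

\begin{theorem}[Gordeev, Markstr\"om and \"Ohman~\cite{gmo}]\label{thm:main}
For all integers $v \geq c \geq 6$, there is a $(3 \times c, v)$-near triple array.
\end{theorem}
\begin{proof}
If $v > 3c$, some symbols must stay unused, and any array with distinct entries will do.
If $v \leq c + 2$, use Lemma~\ref{lm:cyclic}.
Otherwise $9 \leq c + 3 \leq v \leq 3c$.
Write $v = 3m + s$ with $s \in \{0, 1, 2\}$, so that $m \geq 3$ and $m + s/3 \leq c < 3m$.
Use Lemma~\ref{lm:short} if $c \leq 2m$ and Lemma~\ref{lm:long} if $c \geq 2m + s$.
The only case left is $s = 2$ and $c = 2m + 1$, which is Lemma~\ref{lm:middle}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Apart from Lemma~\ref{lm:cyclic}, the hypothesis $c \geq 6$ was used only to ensure that $v \geq 9$.
The same proof thus gives $(3 \times c, v)$-near triple arrays for $c = 3, 4, 5$ and all $v \geq 9$.
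This agrees with the enumeration in~\cite{gmo}, where the parameter sets with three rows and no near triple array are $(3 \times 3, 6)$, $(3 \times 4, 6)$ and $(3 \times 5, 8)$.

It is conjectured in~\cite{gmo} that $(r \times c, v)$-near triple arrays exist for all $v \geq c \geq r(r-1)$, and the main result of~\cite{cyz} confirms this for $r = 4$.
Our verification of (RR) uses the fact that, with three rows, a repeated symbol either lies in exactly two rows or lies in all of them.
With more rows, the pairs of rows must be balanced by other means, which suggests the following question.

\begin{question}
For which $r \geq 4$ and $v$ is there an $r \times v$ Latin rectangle whose first $c$ columns form an $(r \times c, v)$-near triple array for every $c$ with $v/r \leq c \leq v$?
\end{question}

\end{document}
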